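\documentclass[11pt,a4paper]{article}

\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Non-existence of quintic surfaces with 20 cusps\\
via cup products modulo 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borisov, Rito and Roulleau that
the singular locus of a complex quintic surface cannot consist of 20
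ordinary cusps. We also recover their consequence that degree 9 does not
occur in Beauville's second case for the canonical map. The proof uses
the Betti numbers modulo 3 of the smooth locus, one triple Massey
product, and linear algebra in $\F_3^5$ and $\F_3^8$.
\end{abstract}

\section{Introduction}

How many singular points of a given type fit on a surface of degree $d$
in $\PP^3$ is an old question, and for $d=5$ it is only partly answered.
For nodes the answer is 31, by a coding argument of Beauville
\cite{Beauville1980}. For ordinary cusps (points of type $A_2$),
Varchenko's bound \cite{Varchenko} allows at most 20, and Borisov and
Rito \cite{BoRi} have constructed quintics with 18.

The number 20 also appears in the theory of canonical maps. Beauville
\cite{Beauville1979} showed that a canonical map onto a surface of
positive geometric genus has degree at most 9, and Tan \cite{Tan}
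observed that a suitable cover of a quintic with 20 cusps would attain
this degree. Borisov, Rito and Roulleau \cite{BRR} recently proved that
neither the quintic nor the map exists. They determine the dimension and
the weight enumerator of the ternary cusp code, and construct the
associated $(\Z/3)^5$-cover. Tan's computation of the invariants of
triple covers, the Castelnuovo--de Franchis theorem and Beauville's
inequality for fibrations then give 10 pairs of holomorphic 1-forms on
this cover. A Hodge-theoretic inequality allows only 4.

In this paper we prove the same results without these steps. Apart from
Euler numbers and the Lefschetz theorem, the exclusion of the quintic
takes just one fact from algebraic geometry: Tan's theorem that the
nonzero words of the code have weight 12, 15 or 18. We include a short
proof of that fact.

The idea is that codewords are cohomology classes, and so can be
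multiplied. Let $M$ be the 4-manifold obtained by cutting small
neighbourhoods of the 20 cusps out of the quintic. The cusp code is
$\calC=H^1(M,\F_3)\subset\F_3^{20}$. If $k$ is its dimension, all cup
products of words lie in a space of dimension $2k-7$, and this forces
many of them to vanish. Whenever $a\cup b=0$, the Massey product
$\langle a,a,b\rangle$ is defined, and evaluating on $\partial M$ gives
\[
 \sum_{i=1}^{20}a_i^2\,b_i\,c_i=0\qquad\text{for all }c\in\calC .
\]
Thus the dot product is very degenerate on the restriction of $\calC$ to
the coordinates where $a$ vanishes. For a word $a$ of weight 15 or 12
there are only 5 or 8 such coordinates, and a contradiction is quickly
found by hand.

Section~\ref{sec:nine} reduces the statement on canonical maps to the
one on quintics. This reduction is \cite[Theorem~1]{BRR}. We follow the
argument given there, with some shortcuts, so that no result of
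\cite{BRR} has to be assumed. Section~\ref{sec:quintic} contains the new
proof and is independent of Section~\ref{sec:nine}.

Several ingredients are known. Cusp codes were studied by Tan \cite{Tan}
and by Barth and Rams \cite{BarthRams}. The estimate $k\ge4$ is Tan's,
and the existence of a word of weight 12 is noted in \cite{BoRi}. Kreck
and Puppe \cite{KreckPuppe} obtain orthogonality relations in binary
codes from the boundary of a manifold. The relation between a Massey
cube and the Bockstein is a case of a theorem of Kraines \cite{Kraines}.
The weight inequality for residual codes comes from the usual proof of
the Griesmer bound, and the fact that a ternary code with even weights
has its coordinates in pairs is a case of a theorem of Ward \cite{Ward}.
We prove each of these in the form needed. What is new, as far as we
know, is the constraint that cup products and Massey products together
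impose on a cusp code.

\medskip
\noindent\textbf{Notations and conventions.}
Varieties are projective over $\C$, $e$ is the topological Euler number,
and $\equiv$ is linear equivalence. The geometric genus of a singular
surface is that of a resolution. Cohomology and singular cochains of
topological spaces have coefficients in $\F_3$ unless otherwise stated.
The weight $\wt(x)$ of $x\in\F_3^n$ is the number of its nonzero
coordinates, and $\perp$ refers to the dot product
$x\cdot y=\sum x_iy_i$. Note that $x\cdot x=\wt(x)\bmod 3$. The minimal
resolution of a quintic with Du Val singularities has $K^2=\chi(\OO)=5$,
hence $e=55$ by Noether's formula.

\section{From degree 9 to 20 cusps}\label{sec:nine}

This section uses the following three results.
\begin{enumerate}[label=(\Alph*)]
\item \cite[Th\'eor\`eme~3.1, Remarque~5.6]{Beauville1979}.
If the canonical image $Y\subset\PP^{p_g(T)-1}$ of a surface $T$ of
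general type is a surface with $p_g(Y)>0$, then $p_g(Y)=p_g(T)$ and
$\deg Y\ge3p_g(T)-7$.
\item \cite{Miyaoka}. A minimal surface of general type has
$K^2\le9\chi(\OO)$. If equality holds, it contains no $(-2)$-curve, so
$K$ is ample.
\item \cite{Varchenko}. For a quintic in $\PP^3$ with isolated
singularities, an open interval of length 1 contains at most as many
spectral numbers of all the singular points together as of
$x^5+y^5+z^5$. Here the spectrum of $x^{d_1}+y^{d_2}+z^{d_3}$ is the
multiset of sums $\sum j_\nu/d_\nu$ with $0<j_\nu<d_\nu$.
\end{enumerate}

\begin{theorem}[\cite{BRR}]\label{thm:nine}
Suppose that the canonical map $\varphi$ of a minimal surface $T$ of
general type has degree 9 onto a surface $Y$ with $p_g(Y)>0$. Then $Y$
is a quintic in $\PP^3$ with 20 ordinary cusps and no other singular
points.
\end{theorem}

\begin{proof}
\noindent\textit{Step 1: $\varphi$ is a finite morphism onto a quintic.}
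Let $\sigma:T'\to T$ resolve the indeterminacy of $\varphi$. Write
$\sigma^*K_T\equiv H+F$, where $H$ is the pullback of $\OO_Y(1)$ and
$F\ge0$ is the fixed part. Then $K_T^2-H^2=\sigma^*K_T\cdot F+H\cdot F$
is a sum of two nonnegative terms. With $p_g=p_g(T)$ and $q=q(T)$,
results (A) and (B) give
\[
 9(3p_g-7)\le 9\deg Y=H^2\le K_T^2\le9(p_g+1-q).
\]
Since $Y\ne\PP^2$, we have $p_g\ge4$. Hence $p_g=4$, $q=0$, and equality
holds throughout. So $\deg Y=5$, $K_T^2=45$, $e(T)=15$, and $K_T$ is
ample. Moreover $\sigma^*K_T\cdot F=H\cdot F=0$, so $F^2=0$, and $F=0$
by the Hodge index theorem. Thus $|K_T|$ is free and $\varphi$ is finite.

\medskip
\noindent\textit{Step 2: the singular points are of type $A_2$ or $A_8$.}
Let $\eta:S\to Y$ be a resolution. By (A), the subsheaf
$\eta_*\omega_S\subset\omega_Y=\OO_Y(1)$ has 4 independent sections.
These generate $\OO_Y(1)$, so $\eta_*\omega_S=\omega_Y$. It follows that
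the conductor is trivial and that local generators of $\omega_Y$ are
regular on $S$. That is, $Y$ is normal with Du Val singularities.

As $K_T\equiv\varphi^*K_Y$, the ramification divisor is zero, and
$\varphi$ is \'etale over $Y_\reg$. A singular point of $Y$ is locally
$\C^2/G$ with $G\subset\mathrm{SL}_2(\C)$ finite. Since $T$ is smooth,
$\varphi$ is the quotient map $\C^2\to\C^2/G$ near each point above it.
Hence $|G|$ divides 9, and the point is of type $A_2$ or $A_8$.

\medskip
\noindent\textit{Step 3: counting the singular points.}
Let there be $m$ points of type $A_2$ and $n$ of type $A_8$. They have 3
preimages and 1 preimage each, respectively, and $e(Y_\reg)=55-3m-9n$.
Therefore $15=9(55-3m-9n)+3m+n$, that is, $3m+10n=60$. The interval
$(6/5,11/5)$ contains $12+12+10+6=40$ spectral numbers of $x^5+y^5+z^5$,
2 of $A_2$, and 7 of $A_8$. By (C), $2m+7n\le40$. Consequently
$120+n=3(2m+7n)\le120$, so $n=0$ and $m=20$.
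\end{proof}

\section{Exclusion of quintics with 20 cusps}\label{sec:quintic}

\subsection{The cup products lie in a small space}

Suppose that $Y\subset\PP^3$ is a quintic whose singular set $\Sigma$
consists of 20 ordinary cusps. Identify a neighbourhood of each cusp
analytically with a neighbourhood of the origin in $\C^2/\mu_3$, where
$\zeta\in\mu_3$ acts by $(\zeta,\zeta^{-1})$, and remove the image of a
small open ball. What remains is a compact connected oriented 4-manifold
$M$, which is a deformation retract of $Y_\reg$. In particular,
\[
 e(M)=55-20\cdot3=-5.
\]
The boundary components $L_1,\dots,L_{20}$ are identified with the lens
space $L=S^3/\mu_3$, all with the same orientation. Fix a cocycle $t$
whose class generates $H^1(L)\cong\F_3$. For $a\in H^1(M)$, define
$a_i\in\F_3$ by $a|_{L_i}=a_i[t]$. Put
\[
 \calC=H^1(M),\qquad k=\dim\calC,\qquad
 W=\ker\bigl(H^2(M)\to H^2(\partial M)\bigr).
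\]

\begin{proposition}\label{prop:count}
The map $a\mapsto(a_1,\dots,a_{20})$ embeds $\calC$ in $\F_3^{20}$, and
$\dim W=2k-7$. In particular $k\ge4$, and for every $a\in\calC$,
\begin{equation}\label{eq:kernel}
 \dim\{b\in\calC: a\cup b=0\}\ge7-k.
\end{equation}
\end{proposition}

\begin{proof}
The Lefschetz theorem applies to the singular hypersurface $Y$, because
its complement in $\PP^3$ is smooth and affine. It gives $H^1(Y)=0$. By
excision $H^1(M,\partial M)\cong H^1(Y,\Sigma)$, so this space has
dimension 19 and $H^0(\partial M)$ maps onto it. The sequence of the
pair $(M,\partial M)$ therefore yields an exact sequence
\[
 0\longrightarrow\calC\longrightarrow H^1(\partial M)=\F_3^{20}
 \longrightarrow H^2(M,\partial M)\longrightarrow W\longrightarrow0.
\]
By Lefschetz duality, the Betti numbers of $M$ over $\F_3$ are
$1,k,b_2,19,0$, where $b_2=\dim H^2(M,\partial M)$. From $e(M)=-5$ we
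get $b_2=13+k$. Hence $\dim W=(13+k)-(20-k)=2k-7$.

By graded commutativity $[t]\cup[t]=0$, so $b\mapsto a\cup b$ maps
$\calC$ into $W$. Its kernel has dimension at least $k-(2k-7)$.
\end{proof}

From now on we regard $\calC$ as a subspace of $\F_3^{20}$, the
\emph{cusp code}, and call its elements words.

\subsection{The weights are 12, 15 or 18}

\begin{lemma}[{Tan \cite[Theorem~4.3.1]{Tan}}]\label{lem:weights}
Every nonzero word of $\calC$ has weight $12$, $15$ or $18$.
\end{lemma}

\begin{proof}
A nonzero word of weight $w$ defines a connected \'etale $\Z/3$-cover of
$Y_\reg$, which extends to a finite cover $\pi:X\to Y$ with $X$ normal.
There is one smooth point above each of the $w$ cusps in the support of
the word, and there are 3 cusps above each of the others. Since
$\omega_X=\pi^*\OO_Y(1)$, the minimal resolution $Z$ of $X$ has
\[
 K_Z^2=15,\qquad e(Z)=3(-5)+w+9(20-w),\qquad
 \chi(\OO_Z)=15-\tfrac23w.
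\]
So 3 divides $w$.

Suppose that $w\le9$. Then $h^0(X,\pi^*\OO_Y(1))=p_g(Z)\ge8$. Let
$D\subset Y_\reg$ be a smooth plane section. The curve $D'=\pi^{-1}(D)$
is ample, hence connected, so
$\pi_*\OO_{D'}=\OO_D\oplus\xi\oplus\xi^{-1}$ with $\xi$ a line bundle of
order exactly 3. Restriction from $X$ gives
$h^0(D',\pi^*\OO_D(1))\ge7$, whereas $h^0(\OO_D(1))=3$. After possibly
inverting $\xi$, we therefore have $h^0(\xi(1))\ge2$.

Take $\Delta\in|\xi(1)|$. It has degree $5=g(D)-1$, so
$h^0(K_D-\Delta)\ge2$ by Riemann--Roch. As $|K_D|$ is cut out by conics,
two distinct conics contain the length-5 scheme $\Delta$. By B\'ezout's
theorem they are line pairs $\ell+\ell_1$ and $\ell+\ell_2$. The common
part of the divisors $\ell_1\cdot D$ and $\ell_2\cdot D$ is at most one
simple point, because $D$ is smooth. Hence $\Delta=\ell\cdot D+x-y$ for
some $x,y\in D$, and $\xi=\OO_D(x-y)$. Thus $x\ne y$ and $3x\equiv3y$.
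This is impossible, since a smooth plane quintic has gonality 4.
\end{proof}

\subsection{A vanishing cup product gives a linear relation}

\begin{proposition}\label{prop:massey}
Let $a,b\in\calC$ satisfy $a\cup b=0$ in $H^2(M)$. Then
\[
 \sum_{i=1}^{20}a_i^2\,b_i\,c_i=0\qquad\text{for every }c\in\calC.
\]
\end{proposition}

\begin{proof}
We write cup products of cochains by juxtaposition. For a 1-cocycle $u$,
let $u^{[2]}$ be the 1-cochain $\sigma\mapsto u(\sigma)^2$. If $u$ takes
the values $r,s$ on the edges $01$, $12$ of a singular 2-simplex, then
$du^{[2]}$ takes the value $r^2+s^2-(r+s)^2=rs$ on that simplex. Thus
\begin{equation}\label{eq:square}
 du^{[2]}=uu.
\end{equation}

\smallskip
\emph{Step 1: a nonzero class on the lens space.}
By \eqref{eq:square}, the cochain $\tau=t^{[2]}t+t\,t^{[2]}$ on $L$ is a
cocycle. With $r,s$ as above for $u=t$, its value is $r^2s+rs^2$. The
cube of a residue modulo 3 is well defined modulo 9, so
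$\tilde t(\sigma)=t(\sigma)^3$ is a lift of $t$ to a cochain with values
in $\Z/9$. From $r^3+s^3-(r+s)^3=-3(r^2s+rs^2)$ we get
$d\tilde t=-3\tau$. If $\tau$ were a coboundary $dv$, then $\tilde t+3v$
would be a cocycle lifting $t$. But an isomorphism $\pi_1(L)\to\Z/3$
does not lift to $\Z/9$. Hence $[\tau]\ne0$, and by Poincar\'e duality
\[
 \varepsilon:=(\tau t)[L]\ne0.
\]

\smallskip
\emph{Step 2: the Massey product $\langle a,a,b\rangle$.}
Represent $a$ and $b$ by cocycles, denoted by the same letters, whose
restrictions to $L_i$ are exactly $a_it$ and $b_it$. This is possible
because 0-cochains on $\partial M$ extend to $M$. By hypothesis
$ab=d\gamma$ for some 1-cochain $\gamma$. Put
\[
 \omega=a^{[2]}b+a\gamma.
\]
Then $d\omega=aab-aab=0$ by \eqref{eq:square}. On $L_i$ we have
$d\gamma=a_ib_i\,tt$, so $\gamma=a_ib_i\,t^{[2]}+z_i$ with $z_i$ a
cocycle. Therefore
\[
 \omega|_{L_i}=a_i^2b_i\,\tau+a_i\,tz_i.
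\]
The last term is a coboundary, since cup products of degree-1 classes
vanish on $L$. The class $[\omega]\cup c$ is defined on all of $M$, so
its value on $[\partial M]=\sum_i[L_i]$ is zero. That value is
$\varepsilon\sum_ia_i^2b_ic_i$.
\end{proof}

\subsection{A residual-code obstruction}

The rest of the argument is linear algebra. In a linear code over
$\F_3$, a coordinate that is not identically zero is nonzero on exactly
two thirds of the words. So the mean weight, with the zero word
included, is $2/3$ of the number of such coordinates.

\begin{proposition}\label{prop:code}
There is no linear code $\calC\subset\F_3^{20}$ of dimension $k\ge4$,
with nonzero weights in $\{12,15,18\}$, such that for every $a\in\calC$
the subspace
\[
 N_a=\Bigl\{b\in\calC:\ \sum_ia_i^2b_ic_i=0\text{ for all }c\in\calC\Bigr\}
\]
has dimension at least $7-k$.
\end{proposition}

\begin{proof}
Suppose that $\calC$ is such a code. Since $c\cdot c=0$ for all
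$c\in\calC$, the dot product vanishes identically on $\calC$.

Let $a$ be a word of weight $w\in\{12,15\}$. Write $\bar b$ for the
restriction of $b\in\calC$ to the $20-w$ coordinates where $a$ vanishes,
and let $R=\{\bar b:b\in\calC\}\subset\F_3^{20-w}$ be the
\emph{residual code}. Counting coordinate by coordinate gives
\begin{equation}\label{eq:residual}
 \wt(b)+\wt(b+a)+\wt(b-a)=2w+3\wt(\bar b).
\end{equation}
If $b\notin\F_3a$, the left side is at least 36, so
$\wt(\bar b)\ge12-\frac23w>0$. Hence $b\mapsto\bar b$ has kernel
$\F_3a$. For $b\in N_a$ and $c\in\calC$ we have
$\bar b\cdot\bar c=\sum_i(1-a_i^2)b_ic_i=0$. Therefore
\begin{equation}\label{eq:radical}
 \dim R=k-1,\qquad \dim(R\cap R^\perp)\ge6-k.
\end{equation}

\smallskip
\emph{Step 1: there is no word of weight 15.}
If $w=15$, then $R\subset\F_3^5$ and $\dim R^\perp=6-k$, so
$R^\perp\subset R$ by \eqref{eq:radical}. Every $x\in R^\perp$ thus has
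$x\cdot x=0$, hence weight 0 or 3. On the other hand, $R$ has no word of
weight 1, so no coordinate vanishes identically on $R^\perp$. The mean
weight of $R^\perp$ is then $10/3>3$, a contradiction.

\smallskip
\emph{Step 2: an even residual code of length 8.}
All weights of $\calC$ are now even. The nonzero ones are not all 18,
since $18(1-3^{-k})>40/3$. So we may take $w=12$. By
\eqref{eq:residual}, the nonzero words of $R\subset\F_3^8$ have even
weight at least 4.

View the 8 coordinates as linear forms on $R$, and let $\lambda$ be any
nonzero linear form on $R$. Consider the $3^{k-2}$ words with
$\lambda=1$. A coordinate equal to $\pm\lambda$ is nonzero on all of
them, an odd number. Any other coordinate is nonzero on $0$ or
$2\cdot3^{k-3}$ of them, an even number. The sum of the weights of these
words is even, so an even number of coordinates equal $\pm\lambda$. As 8
is even, the number of identically zero coordinates is even too. After
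permuting coordinates and changing signs, which preserves weights and
dot products, we obtain
\[
 R=\{(x,x):x\in R'\},\qquad R'\subset\F_3^4 .
\]

\smallskip
\emph{Step 3: this residual code is nondegenerate.}
The code $R'$ has dimension $k-1\ge3$ and no word of weight 1. Hence
$k=4$ and $R'=v^\perp$ for a vector $v$ of weight 4. Since
$v\cdot v\ne0$, the dot product is nondegenerate on $R'$, and therefore
on $R$. But \eqref{eq:radical} gives $\dim(R\cap R^\perp)\ge2$.
\end{proof}

\subsection{The quintic and the canonical map do not exist}

\begin{theorem}\label{thm:main}
No quintic surface in $\PP^3_\C$ has exactly 20 ordinary cusps as its
singular locus.
\end{theorem}

\begin{proof}
The cusp code of such a quintic has dimension $k\ge4$ by
Proposition~\ref{prop:count}, and nonzero weights in $\{12,15,18\}$ by
Lemma~\ref{lem:weights}. By Proposition~\ref{prop:massey}, $N_a$
contains every word $b$ with $a\cup b=0$, so $\dim N_a\ge7-k$ by
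\eqref{eq:kernel}. This contradicts Proposition~\ref{prop:code}.
\end{proof}

\begin{corollary}
If the canonical image of a smooth complex surface of general type is a
surface of positive geometric genus, then the canonical map does not
have degree 9.
\end{corollary}

\begin{proof}
The canonical image and the degree are birational invariants, so we may
assume that the surface is minimal. Now combine
Theorems~\ref{thm:nine} and~\ref{thm:main}.
\end{proof}

\end{document}
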